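\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\z}{\bar z}
\newcommand{\Zb}{\bar Z}
\newcommand{\dbar}{\bar\partial}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\DeclareMathOperator{\Rre}{Re}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title[Heat kernel estimates in $\R\times\C$]
{Heat Kernel Estimates in $\R\times\C$:\\ a Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subharmonic, nonharmonic polynomial $p$ and a number $\tau>0$ determine a
weighted $\dbar$-Laplacian $\Box_{\tau p}$ on $L^2(\C)$. The main theorem of
Raich's \emph{Heat equations in $\R\times\C$} bounds all derivatives of its
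heat kernel by a Gaussian times a long time decay factor. We show that the
theorem is false as stated unless $\triangle p$ is constant, because the long
time factor is too small. We then prove a corrected theorem for all $p$, $\tau$,
times and derivatives. It contains the original statement for every $p$ for
which that statement is true. The proof iterates one local consequence of the
maximum principle and uses no singular integrals.
\end{abstract}

\keywords{heat kernel, weighted $\bar\partial$, Agmon metric, maximum principle}
\subjclass[2020]{32W30 (Primary), 35K08, 35J10}

\maketitle

\section{Introduction}\label{sec:intro}

Fix $\tau>0$ and a real polynomial $p$ on $\C$ with $\triangle p\geq0$ and
$\triangle p\not\equiv0$. Put
\[
\Zb=\frac{\p}{\p\z}+\tau\frac{\p p}{\p\z},\qquad
Z=\frac{\p}{\p z}-\tau\frac{\p p}{\p z},\qquad
\Box=\Box_{\tau p}=-\Zb Z,
\]
and let $H(s,z,w)$ be the integral kernel of $e^{-s\Box}$. The natural unit of
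length at $z$ is
\[
\mu(z)=\min_{j,k\geq1}|\tau a_{jk}^z|^{-1/(j+k)},\qquad\text{where}\quad
a_{jk}^z=\frac1{j!\,k!}\frac{\p^{j+k}p}{\p z^j\p\z^k}(z).
\]
This is the function written $\mu(z,1/\tau)$ in \cite{Rai06}. Throughout,
$Y^\alpha$ denotes a product of $|\alpha|$ factors. Each factor is $Z$ or $\Zb$
acting in $z$, or the complex conjugate of one of these acting in $w$.

The main theorem of Raich \cite[Theorem 1]{Rai06} asserts that
\begin{equation}\label{eq:raich}
\Big|\frac{\p^n}{\p s^n}Y^\alpha H(s,z,w)\Big|
\leq \frac{C}{s^{n+\frac12|\alpha|+1}}\,e^{-\frac{|z-w|^2}{32s}}\,
e^{-c\frac{s}{\mu(z)^2}}\,e^{-c\frac{s}{\mu(w)^2}},
\end{equation}
with $C,c>0$ independent of $\tau$, and $c$ independent of $n$ and $\alpha$.
Our aim is a simple proof of estimates of this kind. We cannot prove
\eqref{eq:raich} at full strength, because it is false.

\begin{thm}\label{thm:false}
The estimate \eqref{eq:raich} holds if and only if $\triangle p$ is constant.
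For every other $p$ and every fixed $\tau>0$, it fails already for
$n=|\alpha|=0$ and $z=w$, whatever the constants $C,c>0$.
\end{thm}

The failure can be seen by hand when $p=|z|^4$. On radial functions, $\Box$
then agrees with $-\frac14\triangle+4\tau|z|^2+4\tau^2|z|^6$. The normalized
ground state $\psi_\tau$ of this oscillator is radial and positive. By
dilation, its eigenvalue is $\lambda\sqrt\tau$ for an absolute constant
$\lambda$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:example}
e^{-\lambda\sqrt\tau\,s}\,\psi_\tau(z)^2
=\Big|\int_\C H(\tfrac s2,z,w)\psi_\tau(w)\,dw\Big|^2\leq H(s,z,z).
\end{equation}
On the other hand, $\mu(z)^{-2}\geq\tau a_{11}^z=4\tau|z|^2$. Letting
$s\to\infty$ in \eqref{eq:raich} would therefore force
$8c\sqrt\tau\,|z|^2\leq\lambda$. This fails for large $|z|$ when $\tau$ is
fixed, and for large $\tau$ when $z\neq0$ is fixed.

The reason is that heat can move to a region where $\mu$ is larger, and decay
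more slowly there. The corrected estimate allows for this. Let $\rho$ be the
distance defined by the metric $|dz|/\mu(z)$, and set
\[
E(s,z,w)=\inf_{\zeta\in\C}
\Big\{\rho(z,\zeta)+\frac{s}{\mu(\zeta)^2}+\rho(\zeta,w)\Big\},
\qquad d=2+\deg\triangle p .
\]

\begin{thm}\label{thm:main}
The kernel $H$ is smooth on $(0,\infty)\times\C\times\C$, and
\[
\Big|\frac{\p^n}{\p s^n}Y^\alpha H(s,z,w)\Big|
\leq \frac{C}{s^{n+\frac12|\alpha|+1}}\,e^{-\frac{|z-w|^2}{4s}}\,e^{-cE(s,z,w)}
\]
for all $n\geq0$ and all $Y^\alpha$. Here $c>0$ depends only on $d$, and $C$
depends only on $d$, $n$ and $|\alpha|$.
\end{thm}

This gives two ways of repairing \eqref{eq:raich} while keeping its form.

\begin{cor}\label{cor:forms}
The estimate \eqref{eq:raich} holds, with $4$ in place of $32$ and with
constants as in Theorem \ref{thm:main}, after either of the following changes
is made at both $z$ and $w$.
\begin{enumerate}
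\item Replace $\mu(z)$ by
$\mu_s(z)=\max\{\mu(\zeta):|\zeta-z|\leq s/\mu(z)\}$.
\item Replace $s/\mu(z)^2$ by $\big(s/\mu(z)^2\big)^{1/(d-1)}$.
\end{enumerate}
\end{cor}

When $\triangle p$ is constant, so is $\mu$, and $d=2$. In that case both (a)
and (b) give \eqref{eq:raich} itself. For general $p$, part (a) gives
\eqref{eq:raich} for as long as $\mu_s$ remains comparable to $\mu$ at $z$
and $w$.

\subsection{The weighted $\dbar$-problem and Schr\"odinger operators}
Multiplication by $e^{\tau p}$ turns $\Zb$ into $\dbar$ on
$L^2(\C,e^{-2\tau p})$. Christ \cite{Chr91} used this equivalence to study the
weighted $\dbar$-equation, and proved that the kernel of $\Box^{-1}$ decays
exponentially in a distance comparable to $\rho$. Berndtsson \cite{Ber96}
treated $\Box$ as a magnetic Schr\"odinger operator with a nonnegative electric
potential, as we do here. In that language $\rho$ is an Agmon distance. Shen
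\cite{She95,She99} developed the corresponding geometry for $-\triangle+V$ and
obtained sharp bounds for the fundamental solution.

\subsection{Heat kernels with unbounded potentials}
The closest earlier estimate is due to Kurata \cite{Kur00}, and covers a wider
class of operators. As specialized in \cite[\S1.4]{Rai06}, it is the case
$n=|\alpha|=0$ of Corollary \ref{cor:forms}(b) with the smaller exponent
$1/\deg p$. Raich and Tinker \cite{RaTi} prove a bound of this type for
$-\triangle+V$ with $V\in A_\infty$, by alternating Fefferman--Phong and
Caccioppoli inequalities on nested cylinders.

For confining potentials without a magnetic field, it is well understood that
the local decay rate eventually gives way to the bottom of the spectrum. See
Sikora \cite{Sik97}, Chen and Wang \cite{ChWa}, and Baraniewicz and Kaleta
\cite{BaKa24}. Theorem \ref{thm:false} is an instance of this phenomenon.

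We know of no earlier correction of \eqref{eq:raich}, which is quoted in its
original form by Son, Thuy and Xuan \cite{STX}. Their $L^p$--$L^q$ estimate
needs \eqref{eq:raich} only with $\sup\mu$ in place of $\mu$, so Corollary
\ref{cor:forms}(a) justifies it.

\subsection{Discussion of Theorems \ref{thm:false} and \ref{thm:main}}
The gap in \cite{Rai06} is in the proof of Theorem 26. There $\tau p$ is
recentered at $z$, stripped of its harmonic terms and dilated by $\mu(z)$. The
resulting polynomials $q$ lie in a compact set, and the inequality
$\|f\|_{L^2}\leq C\|Z_qf\|_{L^2}$ is used with one constant for all of them.
However, $\Box_q$ is unitarily equivalent to $\mu(z)^2\Box_{\tau p}$. The best
constant is therefore a fixed multiple of $1/\mu(z)$, which is unbounded unless
$\triangle p$ is constant.

We keep Raich's normalization but use its compactness only on a bounded
cylinder. The outcome is Lemma \ref{lem:local}. On a cylinder of radius
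$\mu(z)$, a solution loses a fixed fraction of its size, and its size controls
its derivatives. The first fact, iterated in the manner of the growth lemmas of
Landis \cite{Lan98}, gives the factor $e^{-cE}$. The second gives all the
derivative estimates at once.

This lemma takes the place of the calculus of one-parameter families of
singular integrals in \cite{Rai06}, which is modeled on Nagel and Stein
\cite{NaSt01}, and of the successive $L^2$ and pointwise estimates built on it.
No Fefferman--Phong inequality or stochastic integral is needed either. We
assume no result of \cite{Rai06}, \cite{Chr91} or \cite{Kur00}. The classical
facts that we do use are listed in \S\ref{subsec:facts}.

One purpose of \cite{Rai06} was to reach Christ's estimates by integrating the
heat kernel in time. The corrected theorem still achieves this.

\begin{cor}\label{cor:green}
The operator $\Box$ has a bounded inverse. For $z\neq w$, its kernel satisfies
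\[
|Y^\alpha G(z,w)|\leq C\,e^{-c\rho(z,w)}
\begin{cases}
\log\big(2+\frac{\mu(z)}{|z-w|}\big), & |\alpha|=0,\\[3pt]
|z-w|^{-|\alpha|}, & |\alpha|\geq1,
\end{cases}
\]
where $c>0$ depends only on $d$, and $C$ only on $d$ and $|\alpha|$.
\end{cor}

The decay here is in Christ's distance. We do not claim the version with
$|z-w|/\mu(z)+|z-w|/\mu(w)$ in place of $\rho(z,w)$, which
\cite[Corollary 2]{Rai06} derives from \eqref{eq:raich}. Nor do we claim that
$E$ is the optimal exponent; see Appendix \ref{sec:compare}.

\section{Notation and Definitions}\label{sec:notation}

We write $A\les B$ if $A\leq CB$, where $C$ depends only on $d$ and on the
number of derivatives being taken. Discs $D(z,r)$ are closed, and
\[
Q_r(s,z)=[s-r^2,s]\times D(z,r),\qquad Q_r=Q_r(0,0).
\]

\subsection{Operators on $\C$}
For a real polynomial $q$, define $Z_q$, $\Zb_q$ and $\Box_q$ as above, with
$q$ in place of $\tau p$. Write $z=x_1+ix_2$ and
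\[
X_1=Z_q+\Zb_q=\p_{x_1}+iq_{x_2},\qquad
X_2=i(Z_q-\Zb_q)=\p_{x_2}-iq_{x_1}.
\]
Since $[Z_q,\Zb_q]=\frac12\triangle q$, we have
\begin{equation}\label{eq:schrod}
4\Box_q=-X_1^2-X_2^2+\triangle q .
\end{equation}
Also $\p_{x_j}^2|v|^2=2\Rre(\bar vX_j^2v)+2|X_jv|^2$. Hence every $C^2$
solution of $(\p_t+\Box_q)v=0$ satisfies
\begin{equation}\label{eq:sub}
(\p_t-\tfrac14\triangle)|v|^2\leq-\tfrac12(\triangle q)\,|v|^2 .
\end{equation}

\subsection{Classical facts}\label{subsec:facts}
\begin{itemize}
\item[(F1)] \emph{Parabolic regularity} \cite{Fri64}, \cite[\S13.4]{Hor}.
Let $P=\p_t-\kappa\triangle+\sum b_j(x)\p_{x_j}+b_0(x)$ on $\R\times\R^N$, with
$\kappa>0$ and smooth complex coefficients. Distribution solutions of $Pv=0$ on
an open set are smooth. If $Pv=0$ near $Q_1$, then
$\|v\|_{C^k(Q_{1/2})}\leq C\max_{Q_1}|v|$. The constant depends only on $k$,
$\kappa$, $N$ and bounds on $Q_1$ for finitely many derivatives of the $b_j$.

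\item[(F2)] \emph{Strong maximum principle} \cite[Chapter 2]{Fri64}.
If a real function $g\in C^2(Q_r)$ satisfies $(\p_t-\frac14\triangle)g\leq0$
and attains its maximum at $(0,0)$, then $g$ is constant.

\item[(F3)] \emph{Essential self-adjointness} \cite{LeSi81}.
If $a$ and $V\geq0$ are real and smooth, then $(-i\nabla-a)^2+V$ is essentially
self-adjoint on $C_c^\infty(\R^N)$.

\item[(F4)] \emph{Trotter's formula} \cite{Che68}.
If $A_1,\dots,A_k$ are nonnegative self-adjoint operators whose sum is
essentially self-adjoint, with closure $A$, then
$(e^{-sA_1/m}\cdots e^{-sA_k/m})^m\to e^{-sA}$ strongly as $m\to\infty$.

\item[(F5)] \emph{Analytic regularity} \cite[\S8.6]{Hor}.
Distribution solutions of a homogeneous linear elliptic equation with real
analytic coefficients are real analytic. This is used only for Theorem
\ref{thm:false}.
\end{itemize}

\subsection{The size function}
We have $a_{jk}^z=0$ when $j,k\geq1$ and $j+k>d$, while some $a_{jk}^z$ with
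$j,k\geq1$ and $j+k=d$ is a nonzero constant. So $\mu$ is continuous, positive
and bounded. Parts (a) and (b) of the next lemma are standard; compare
\cite[Lemma 1.4]{She95}.

\begin{lem}\label{lem:mu}
Let $z,\zeta,w\in\C$ and $s>0$.
\begin{enumerate}
\item If $|\zeta-z|\leq\mu(z)$, then $\mu(\zeta)\ges\mu(z)$ and
$\rho(z,\zeta)\les1$.
\item If $R\geq1$ and $|\zeta-z|\leq R\mu(z)$, then
$\mu(\zeta)\les R^{1-2/d}\mu(z)$.
\item $s/\mu(z)^2+s/\mu(w)^2\les\big(1+E(s,z,w)\big)^{d-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L(z,r)=\max_{j,k\geq1}|\tau a_{jk}^z|r^{j+k}$. By the definition of $\mu$,
this number lies between $(r/\mu(z))^2$ and $(r/\mu(z))^d$. Taylor's formula
gives
\[
a_{jk}^\zeta=\sum_{l\geq j,\ m\geq k}\binom lj\binom mk a_{lm}^z\,
(\zeta-z)^{l-j}\,\overline{(\zeta-z)}^{\,m-k}.
\]
By this and symmetry, $L(z,r)\les L(\zeta,r)\les L(z,r)$ whenever
$|\zeta-z|\leq r$.

For (a), take $r=\mu(z)$. Then $L(\zeta,r)\les1$, so $r/\mu(\zeta)\les1$.
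Integrating along the segment from $z$ to $\zeta$ bounds $\rho(z,\zeta)$. For
(b), take $r=R\mu(z)$. Then $L(\zeta,r)\ges R^2$, so
$r/\mu(\zeta)\ges R^{2/d}$.

For (c), let $\zeta$ be arbitrary and put $R=\max\{1,|\zeta-z|/\mu(z)\}$. If
$R>1$, every path from $z$ to $\zeta$ has length at least $R\mu(z)$ inside
$D(z,R\mu(z))$, where (b) applies. So in all cases
$R^{2/d}\les1+\rho(z,\zeta)$. By (b) again,
\[
\frac{s}{\mu(z)^2}\les R^{2(d-2)/d}\frac{s}{\mu(\zeta)^2}
\les\Big(1+\rho(z,\zeta)+\frac{s}{\mu(\zeta)^2}\Big)^{d-1}.
\]
Take the infimum over $\zeta$, and use the symmetry of $E$ in $z$ and $w$.
\end{proof}

\section{The Heat Semigroup and Regularity of Its Kernel}\label{sec:kernel}

By \eqref{eq:schrod} and (F3), $\Box$ has exactly one self-adjoint extension
from $C_c^\infty(\C)$. It is nonnegative, so the spectral theorem defines
$e^{-s\Box}$. The bound \eqref{eq:gauss} below is the diamagnetic inequality,
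and we recall Simon's proof of it \cite{Sim79}.

\begin{prop}\label{prop:kernel}
The kernel $H$ is smooth on $(0,\infty)\times\C\times\C$. It satisfies
$H(s,z,w)=\overline{H(s,w,z)}$ and
\begin{equation}\label{eq:gauss}
|H(s,z,w)|\leq\frac1{\pi s}e^{-\frac{|z-w|^2}s}\leq\frac1{\max\{s,|z-w|^2\}}.
\end{equation}
If we set $H=0$ for $s\leq0$, then $H(\cdot,\cdot,w)$ is a smooth solution of
$(\p_s+\Box)u=0$ on $(\R\times\C)\setminus\{(0,w)\}$.
\end{prop}

\begin{proof}
For $f\in C_c^\infty(\C)$ we have
$-\p_se^{-s\Box}f=\Box e^{-s\Box}f=e^{-s\Box}\Box f$. So for $s>0$ the Schwartz
kernel satisfies $-\p_sH=\Box_zH=\overline{\Box}_wH$. It is therefore
annihilated by $\p_s+\frac12(\Box_z+\overline\Box_w)$, and is smooth by (F1).
The symmetry expresses the self-adjointness of $e^{-s\Box}$.

Take $q=\tau p$ in \eqref{eq:schrod}. We can write
$X_j=e^{-ig_j}\p_{x_j}e^{ig_j}$ with real polynomials $g_j$, and so
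$|e^{tX_j^2}f|\leq e^{t\p_{x_j}^2}|f|$. Also $0\leq e^{-t\triangle q}\leq1$. By
(F4), $|e^{-s\Box}f|\leq e^{s\triangle/4}|f|$. This is the first inequality in
\eqref{eq:gauss}, and the second follows from $xe^{-x}\leq1$.

By \eqref{eq:gauss}, $H(s,\cdot,w)\to0$ locally uniformly on
$\C\setminus\{w\}$ as $s\downarrow0$. Integration by parts against a test
function supported away from $(0,w)$ thus leaves no boundary term at $s=0$. The
extension by zero is therefore a distribution solution away from $(0,w)$, and
(F1) applies.
\end{proof}

\section{Proof of Theorem \ref{thm:false}}\label{sec:false}

If $\triangle p$ is constant, then \eqref{eq:raich} follows from Corollary
\ref{cor:forms}, whose proof does not use this section.

Conversely, suppose that \eqref{eq:raich} holds for one $\tau>0$, with
$n=|\alpha|=0$ and $z=w$. Choose $\lambda$ so large that the spectral subspace
of $\Box$ for $[0,\lambda]$ contains a unit vector $f$. We add a variable, as
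in \cite{JeLe99}. The function $F(t,\cdot)=\cosh(t\sqrt\Box)f$ is smooth in $t$
with values in $L^2(\C)$, and it solves the elliptic equation
$(\p_t^2-\Box)F=0$ on $\R\times\C$. By (F5), $f=F(0,\cdot)$ is real analytic.
In particular, $f\neq0$ on a dense set.

For each $s>0$ we can write $f=e^{-s\Box/2}g$ with
$\|g\|_{L^2}\leq e^{\lambda s/2}$. The Cauchy--Schwarz inequality, the
semigroup law and \eqref{eq:raich} give
\[
|f(z)|^2\leq e^{\lambda s}\int_\C|H(\tfrac s2,z,w)|^2\,dw
=e^{\lambda s}H(s,z,z)\leq\frac Cs\,e^{(\lambda-2c\mu(z)^{-2})s}.
\]
Letting $s\to\infty$, we find that $2c\mu(z)^{-2}\leq\lambda$ wherever
$f(z)\neq0$. By continuity this holds everywhere. Since
$0\leq\frac\tau4\triangle p(z)=\tau a_{11}^z\leq\mu(z)^{-2}$, the polynomial
$\triangle p$ is bounded, and hence constant. \qed

\section{Estimates on $H$ and Its Derivatives}\label{sec:estimates}

\subsection{Scaling and a local estimate}

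\begin{lem}\label{lem:local}
Let $0<r\leq\mu(z)$, and suppose that $(\p_s+\Box)u=0$ near $Q_r(s,z)$.
\begin{enumerate}
\item If $Y^\alpha$ is a product of factors $Z$ and $\Zb$, then
\[
|Y^\alpha u(s,z)|\les r^{-|\alpha|}\max_{Q_r(s,z)}|u|.
\]
\item There is $\theta\in(0,1)$, depending only on $d$, such that if
$r=\mu(z)$, then
\[
|u(s,z)|\leq\theta\max_{Q_r(s,z)}|u|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Write $\tau p(z+r\zeta)=q(\zeta)+h(\zeta)+\overline{h(\zeta)}$, where $h$ is a
holomorphic polynomial and
\[
q(\zeta)=\sum_{j,k\geq1}\tau a_{jk}^z\,r^{j+k}\zeta^j\bar\zeta^k .
\]
The polynomial $q$ is real, subharmonic and of degree at most $d$. Its
coefficients have modulus at most $1$, and one of them has modulus exactly $1$
if $r=\mu(z)$. Set
\[
v(t,\zeta)=e^{\overline{h(\zeta)}-h(\zeta)}\,u(s+r^2t,z+r\zeta).
\]
The exponential factor has modulus $1$, and the substitution $u\mapsto v$
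carries $rZ$ to $Z_q$ and $r\Zb$ to $\Zb_q$. So $(\p_t+\Box_q)v=0$ near $Q_1$,
and (F1) gives
\begin{equation}\label{eq:interior}
\|v\|_{C^k(Q_{1/2})}\leq C_{k,d}\max_{Q_1}|v|.
\end{equation}
Since the coefficients of $q$ are bounded, (a) follows.

Suppose that no $\theta$ works in (b). Then there are pairs $(q_\nu,v_\nu)$ as
above, each $q_\nu$ having a coefficient of modulus $1$, with
$\max_{Q_1}|v_\nu|=1$ and $|v_\nu(0,0)|\to1$. By \eqref{eq:interior}, we may
pass to a subsequence so that $q_\nu\to q$ coefficientwise and $v_\nu\to v$ in
$C^2(Q_{1/2})$. The limit $q$ is subharmonic and is a nonzero combination of
the monomials $\zeta^j\bar\zeta^k$ with $j,k\geq1$. Thus
$\triangle q\not\equiv0$.

Now $(\p_t+\Box_q)v=0$ and $|v|\leq1=|v(0,0)|$. By \eqref{eq:sub} and (F2),
$|v|\equiv1$ on $Q_{1/2}$. But then \eqref{eq:sub} forces the polynomial
$\triangle q$ to vanish on $D(0,\frac12)$, a contradiction.
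\end{proof}

\subsection{Pointwise estimates of $H$}

\begin{prop}\label{prop:decay}
There is $c_0>0$, depending only on $d$, such that
\[
|H(s,z,w)|\les\frac1s\,e^{-\frac{|z-w|^2}{2s}}\,e^{-c_0E(s,z,w)}.
\]
\end{prop}

\begin{proof}
Let $u=H(\cdot,\cdot,w)$, extended by zero as in Proposition
\ref{prop:kernel}. We may assume that $u(s,z)\neq0$. Starting from
$(s_0,z_0)=(s,z)$, we build a chain of points leading back to the pole $(0,w)$.
If the cylinder $Q_{\mu(z_k)}(s_k,z_k)$ contains the pole, we stop. Otherwise
we let $(s_{k+1},z_{k+1})$ be a point of this cylinder at which $|u|$ is
largest. By Lemma \ref{lem:local}(b),
\[
|u(s,z)|\leq\theta^k|u(s_k,z_k)|,
\]
and in particular $s_k>0$.

If we do not stop at step $k$, then $\delta=\max\{\sqrt{s_k},|z_k-w|\}$ exceeds
$\mu(z_k)$. Lemma \ref{lem:mu}(b), with $R=\delta/\mu(z_k)$, gives
$\mu(w)\les\delta$. So by \eqref{eq:gauss},
\begin{equation}\label{eq:step}
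|u(s,z)|\leq\theta^k\delta^{-2}\les\theta^k\mu(w)^{-2}.
\end{equation}
As $u(s,z)\neq0$, the chain must stop at some step $N$. Use \eqref{eq:step}
with $k=N-1$ if $N\geq1$, and \eqref{eq:gauss} if $N=0$. In both cases,
\begin{equation}\label{eq:N}
|H(s,z,w)|\les\frac1s\Big(1+\frac{s}{\mu(w)^2}\Big)\theta^{N+1}.
\end{equation}

It remains to bound $N$ from below. Put $(s_{N+1},z_{N+1})=(0,w)$. For
$0\leq k\leq N$ we have $s_k-s_{k+1}\leq\mu(z_k)^2$, and
$\rho(z_k,z_{k+1})\les1$ by Lemma \ref{lem:mu}(a). Let $\zeta$ be a point among
$z_0,\dots,z_N$ at which $\mu$ is largest. Summing over $k$ gives
\[
\frac s{\mu(\zeta)^2}\leq N+1,\qquad\rho(z,\zeta)+\rho(\zeta,w)\les N+1 .
\]
Hence $E=E(s,z,w)\les N+1$. By \eqref{eq:N} and Lemma \ref{lem:mu}(c), there is
$c_0=c_0(d)>0$ such that
\[
|H(s,z,w)|\les s^{-1}(1+E)^{d-1}e^{-3c_0E}\les s^{-1}e^{-2c_0E}.
\]
As in \cite{Rai06}, we finish by taking the geometric mean with the Gaussian
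bound \eqref{eq:gauss}.
\end{proof}

\subsection{Derivative estimates}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Smoothness was shown in Proposition \ref{prop:kernel}. Since
$\p_s^nY^\alpha H=Y^\alpha(\Zb Z)^nH$, we may assume that $n=0$. Let
\[
r=\min\{\mu(z),\mu(w),\tfrac12\sqrt s\},\qquad E=E(s,z,w).
\]
Operators in $z$ commute with operators in $w$. Thus every $w$-derivative of
$H$ solves the heat equation in $(s,z)$. Also $\overline H$ solves it in
$(s,w)$. Applying Lemma \ref{lem:local}(a) first in $z$ and then in $w$, we get
\[
|Y^\alpha H(s,z,w)|\les r^{-|\alpha|}\max|H(t,z',w')|,
\]
where the maximum is over $\frac s2\leq t\leq s$, $z'\in D(z,r)$ and
$w'\in D(w,r)$.

At such points $|z-w|^2\leq2|z'-w'|^2+2s$. Moreover,
$\rho(z,z')+\rho(w,w')\les1$ by Lemma \ref{lem:mu}(a). It follows that
\[
\frac{|z'-w'|^2}{2t}\geq\frac{|z-w|^2}{4s}-\frac12,\qquad
E(t,z',w')\geq\tfrac12E(s,z',w')\geq\tfrac12E-C_d .
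\]
Finally, $r^{-2}\les s^{-1}(1+E)^{d-1}$ by Lemma \ref{lem:mu}(c). Proposition
\ref{prop:decay} now gives
\[
|Y^\alpha H(s,z,w)|\les\frac{1}{s^{\frac12|\alpha|+1}}\,
e^{-\frac{|z-w|^2}{4s}}\,(1+E)^{\frac12(d-1)|\alpha|}\,e^{-\frac12c_0E}.
\]
The product of the last two factors is $\les e^{-c_0E/4}$. This proves the
theorem with $c=c_0/4$, which does not depend on $n$ or $\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:forms}]
Part (b) follows from Theorem \ref{thm:main} and Lemma \ref{lem:mu}(c). For
(a), it suffices by symmetry to show that $E(s,z,w)\geq s/\mu_s(z)^2$. If
$\zeta\in D(z,s/\mu(z))$, then $s/\mu(\zeta)^2\geq s/\mu_s(z)^2$. Otherwise
every path from $z$ to $\zeta$ has length at least $s/\mu(z)$ inside this disc,
and
\[
\rho(z,\zeta)\geq\frac{s}{\mu(z)\mu_s(z)}\geq\frac{s}{\mu_s(z)^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:green}]
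Since $E\geq s/(\sup\mu)^2$, Theorem \ref{thm:main} and Young's inequality show
that $\|e^{-s\Box}\|$ decays exponentially. Hence
$\Box^{-1}=\int_0^\infty e^{-s\Box}\,ds$ is bounded, and
$G=\int_0^\infty H\,ds$. The inequality $E\geq\rho(z,w)$ and Lemma
\ref{lem:mu}(c) give
\[
e^{-cE}\les e^{-\frac c2\rho(z,w)}\min\{1,\mu(z)^2/s\}.
\]
Put $A=\mu(z)^2/|z-w|^2$. We integrate the bound of Theorem \ref{thm:main},
which also justifies differentiating under the integral, and substitute
$s=|z-w|^2t$. The result is
\[
|Y^\alpha G(z,w)|\les\frac{e^{-\frac c2\rho(z,w)}}{|z-w|^{|\alpha|}}
\int_0^\infty e^{-\frac1{4t}}\min\Big\{1,\frac At\Big\}
\frac{dt}{t^{1+\frac12|\alpha|}}.
\]
The integral is $\les1$ if $|\alpha|\geq1$, and $\les\log(2+A)$ if
$|\alpha|=0$.
\end{proof}

\appendix
\section{A Comparison of the Estimates when $p=|z|^4$}\label{sec:compare}

Take $p=|z|^4$ and $\tau=1$, so that $d=4$ and $1/\mu(z)=\max\{1,2|z|\}$.
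Suppose that $s\leq\frac14$. If $|z|\leq1$, then $\mu_s(z)\leq1\leq2\mu(z)$. If
$|z|\geq1$, then $s/\mu(z)\leq\frac12|z|$, and again $\mu_s(z)\leq2\mu(z)$. By
Corollary \ref{cor:forms}(a), the original estimate \eqref{eq:raich} therefore
holds for all $z$ and $w$ when $s\leq\frac14$.

For unrestricted $s$, Corollary \ref{cor:forms}(b) has the exponent $\frac13$.
The exponent cannot be taken close to $1$.

\begin{prop}
If $p=|z|^4$, $\tau=1$ and
$H(s,z,z)\leq Cs^{-1}\exp\big(-c(s/\mu(z)^2)^\gamma\big)$ for all $s$ and $z$,
with $C,c>0$, then $\gamma\leq\frac23$.
\end{prop}

\begin{proof}
Let $\psi=\psi_1$ and $\lambda$ be as in \eqref{eq:example}. Put
$P=-\frac14\triangle+4|z|^2+4|z|^6-\lambda$ and $g=e^{-2|z|^4}$. Then $P\psi=0$,
and
\[
Pg=(12|z|^2-12|z|^6-\lambda)g\leq0\qquad\text{for }|z|\geq1 .
\]
Choose $R\geq1$ with $4R^2>\lambda$, and then $\epsilon>0$ with
$\psi\geq\epsilon g$ on $D(0,R)$. Suppose that $\psi-\epsilon g$ is negative
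somewhere. Since $\psi>0$ and $g\to0$ at infinity, it has a negative minimum at
a point with $|z|>R$. At that point $P(\psi-\epsilon g)<0$, a contradiction.
Thus $\psi\geq\epsilon g$ on $\C$.

Now take $|z|\geq1$ and $s=|z|^4$. By \eqref{eq:example},
$H(s,z,z)\geq\epsilon^2e^{-(\lambda+4)|z|^4}$, whereas $s/\mu(z)^2=4|z|^6$.
Letting $|z|\to\infty$ gives $6\gamma\leq4$.
\end{proof}

We have not determined the best exponent in $[\frac13,\frac23]$.

\begin{thebibliography}{99}

\bibitem{BaKa24} M.~Baraniewicz and K.~Kaleta, \emph{Integral kernels of
Schr\"odinger semigroups with nonnegative locally bounded potentials}, Studia
Math. \textbf{275} (2024), 147--173.

\bibitem{Ber96} B.~Berndtsson, \emph{$\dbar$ and Schr\"odinger operators},
Math. Z. \textbf{221} (1996), 401--413.

\bibitem{ChWa} X.~Chen and J.~Wang, \emph{Two-sided heat kernel estimates for
Schr\"odinger operators with unbounded potentials}, arXiv:2301.06744.

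\bibitem{Che68} P.~R. Chernoff, \emph{Note on product formulas for operator
semigroups}, J. Funct. Anal. \textbf{2} (1968), 238--242.

\bibitem{Chr91} M.~Christ, \emph{On the $\dbar$ equation in weighted $L^2$
norms in $\C^1$}, J. Geom. Anal. \textbf{1} (1991), 193--230.

\bibitem{Fri64} A.~Friedman, \emph{Partial Differential Equations of Parabolic
Type}, Prentice-Hall, 1964.

\bibitem{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators I, II}, Springer, 1983.

\bibitem{JeLe99} D.~Jerison and G.~Lebeau, \emph{Nodal sets of sums of
eigenfunctions}, in Harmonic Analysis and Partial Differential Equations,
Univ. of Chicago Press, 1999, 223--239.

\bibitem{Kur00} K.~Kurata, \emph{An estimate on the heat kernel of magnetic
Schr\"odinger operators and uniformly elliptic operators with non-negative
potentials}, J. London Math. Soc. (2) \textbf{62} (2000), 885--903.

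\bibitem{Lan98} E.~M. Landis, \emph{Second Order Equations of Elliptic and
Parabolic Type}, Amer. Math. Soc., 1998.

\bibitem{LeSi81} H.~Leinfelder and C.~G. Simader, \emph{Schr\"odinger operators
with singular magnetic vector potentials}, Math. Z. \textbf{176} (1981), 1--19.

\bibitem{NaSt01} A.~Nagel and E.~M. Stein, \emph{The $\Box_b$-heat equation on
pseudoconvex manifolds of finite type in $\C^2$}, Math. Z. \textbf{238} (2001),
37--88.

\bibitem{Rai06} A.~S. Raich, \emph{Heat equations in $\R\times\C$}, J. Funct.
Anal. \textbf{240} (2006), 1--35. Statements are numbered as in the arXiv
version.

\bibitem{RaTi} A.~Raich and M.~Tinker, \emph{Schr\"odinger operators with
$A_\infty$ potentials}, arXiv:1508.07150.

\bibitem{She95} Z.~Shen, \emph{$L^p$ estimates for Schr\"odinger operators with
certain potentials}, Ann. Inst. Fourier (Grenoble) \textbf{45} (1995),
513--546.

\bibitem{She99} Z.~Shen, \emph{On fundamental solutions of generalized
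Schr\"odinger operators}, J. Funct. Anal. \textbf{167} (1999), 521--564.

\bibitem{Sik97} A.~Sikora, \emph{On-diagonal estimates on Schr\"odinger
semigroup kernels and reduced heat kernels}, Comm. Math. Phys. \textbf{188}
(1997), 233--249.

\bibitem{Sim79} B.~Simon, \emph{Maximal and minimal Schr\"odinger forms},
J. Operator Theory \textbf{1} (1979), 37--47.

\bibitem{STX} D.~N. Son, T.~V. Thuy and P.~T. Xuan, \emph{On a nonhomogeneous
heat equation on the complex plane}, arXiv:2406.06895.

\end{thebibliography}

\end{document}
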